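\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\GELU}{GELU}
\DeclareMathOperator{\SiLU}{SiLU}
\DeclareMathOperator{\Mish}{Mish}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Linear Independence of Neurons and All Symmetries \\ of Deep GELU, SiLU and Mish Networks}
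\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine exactly when two deep neural networks with GELU, SiLU or Mish activation compute the same function. Their depths, widths, skip connections and weights are arbitrary. The two networks agree if and only if they are related by renumbering neurons, deleting inactive ones, merging duplicates and, for GELU and SiLU, applying the identity $\sigma(z)-\sigma(-z)=z$. Every network function therefore has a canonical smallest network. The key step is an analogue of the Newman--Slater theorem for these activations, with no bound on the number of terms. We derive it from a transcendence theorem for nested exponentials, logarithms and error functions. As applications, we describe fibers and critical points of multilayer perceptrons, and the structure of equivariant networks. For GELU, we further show that the function determines its neurons, and the effect of perturbing them, even across architectures with attention, normalization and gating.
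\end{abstract}

\section{Introduction}\label{sec:intro}

Different neural networks can compute the same function. The \emph{identifiability} problem asks for a description of all such coincidences. Its basic instance is the \emph{multilayer perceptron (MLP)} $\alpha_L\circ\sigma\circ\cdots\circ\sigma\circ\alpha_1$, where the $\alpha_l$ are affine maps and the activation $\sigma\colon\RR\to\RR$ acts on each coordinate. A full answer has to cover special weights as well as generic ones, and has to compare networks of different sizes. Indeed, weight sharing and equivariance make the weights special, and so does fitting a network exactly by a larger one.

Such an answer is known for the hyperbolic tangent. Sussmann \cite{sussmann} treated one hidden layer, Fefferman \cite{fefferman} deep networks with generic weights, and Vla\v{c}i\'c and B\"olcskei \cite{vb21} arbitrary feedforward networks. See \cite{vb22} for a specially constructed family of sigmoidal activations, and \cite{grillo,zb} for ReLU. Many current models use instead one of the activations \cite{gelu,silu,mish}
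$$
\GELU(z)=\frac z2\Bigl(1+\erf\frac{z}{\sqrt2}\Bigr),\qquad \SiLU(z)=\frac{z}{1+e^{-z}},\qquad \Mish(z)=z\tanh\log(1+e^z).
$$
The first two satisfy $\sigma(z)-\sigma(-z)=z$, so a pair of neurons can bypass the nonlinearity. The symmetries caused by this identity have been catalogued \cite{martinelli,theiss}. To our knowledge, it was open whether deep networks have any others. Zhang \cite{zhang} studies linear independence of deep neurons for generic analytic activations, but his results on the common ones concern two or three layers. Shahverdi et al.\ \cite[Conjecture 5.1]{equivariant} conjecture that, for a broad class of activations, \emph{every} MLP function has an identifiable representative of possibly smaller size. They point to the bypass identity as an obstruction.

Neuroalgebraic geometry \cite{invitation} approaches the problem through polynomial activations, which serve as approximations of the ones above. There it becomes a question of linear independence, modeled on the following result.

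\begin{thm}[Newman--Slater \cite{ns}]
If $r$ is large enough in terms of $k$, then the $r$-th powers of any $k$ nonzero, pairwise nonproportional complex polynomials are linearly independent.
\end{thm}

Kohn, Marchetti, Massarenti and Mella \cite{kmmm} conjectured an analogue in which $z^r$ is replaced by a generic polynomial of large degree. They showed that a weak form of it characterizes the identifiable weights of polynomial MLPs without biases, and Chang and Hendi \cite{ch} proved that weak form. In such results the degree has to grow with the width, since the translates of a polynomial span a finite-dimensional space.

We prove the corresponding statement for the activations themselves. Call the following seven functions \emph{standard}: GELU, its widely used approximation $\frac z2\bigl(1+\tanh(\sqrt{2/\pi}\,(z+0.044715z^3))\bigr)$, SiLU, Mish, $\tanh$, the logistic sigmoid, and $\erf$. An activation is \emph{symmetric} if
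\begin{equation}\label{eq:sym}
\sigma(-z)=s\,\sigma(z)+\mu z+\nu\qquad\text{for some } s\in\{\pm1\},\ \mu,\nu\in\RR .
\end{equation}
The first three standard activations are symmetric with $\mu=-1$, the last three are symmetric with $\mu=0$, and Mish is not symmetric. Two functions or vectors $p,q$ are \emph{equivalent} if $p=q$, or if $\sigma$ is symmetric and $p=-q$. An analytic function of $x=(x_1,\dots,x_n)$ has \emph{closed form} if it is obtained from the coordinates by algebraic operations, $\exp$ and $\erf$ (Definition~\ref{def:height}). Polynomials have closed form, and so does every network with standard activations.

\begin{thm}\label{thm:indep}
Let $\sigma$ be standard. Let $p_1,\dots,p_k$ be nonconstant, pairwise inequivalent real functions of closed form. Then $1,x_1,\dots,x_n,\sigma(p_1),\dots,\sigma(p_k)$ are linearly independent over $\RR$.
\end{thm}

This leads to our main result. It concerns feedforward networks with biases and arbitrary skip connections. Such a network is \emph{reduced} if every neuron has a nonzero incoming weight and a nonzero outgoing weight, and no two neurons have equivalent vectors of incoming weights and bias. A \emph{flip} rewrites one neuron by means of \eqref{eq:sym}. Precise definitions are in Section~\ref{sec:networks}.

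\begin{thm}\label{thm:main}
Let $\sigma$ be standard. Every network can be turned into a reduced one with the same function by deleting inactive neurons, merging duplicates, and flips. Two reduced networks, of any depths and widths, compute the same function if and only if they differ by flips and a renumbering of the neurons.
\end{thm}

There is no genericity assumption, so this describes every fiber of every architecture. For $\tanh$, and hence for the sigmoid, it gives a new proof of the classification in \cite{vb21}. Both theorems hold for a larger class of activations, which we call \emph{separating}. That class contains $P+\eta\Mish$ for every polynomial $P$ and every $\eta\neq0$. Some condition on $\sigma$ is needed: Theorem~\ref{thm:main} is false for softplus and for $\tanh z+e^{-z^2}$ (Example~\ref{ex:fail}).

Section~\ref{sec:ident} draws several consequences. The weights of a Mish MLP are identifiable exactly when they are reduced, which is the characterization sought in \cite{kmmm}, here with biases and with one activation for all architectures. For GELU and SiLU there is one further explicit condition on reduced weights (Corollary~\ref{cor:mlp}). The parametrization has injective differential at every reduced MLP (Theorem~\ref{thm:rank}). This was known for shallow sigmoidal networks \cite{fukumizu} and at almost every parameter of a deep $\tanh$ network \cite{grohs}; see \cite{occam} for a monomial analogue. Finally, Theorem~\ref{thm:circuit} shows that GELU neurons are determined by the function within a much wider class of computations, which includes transformers. It complements work on the weights of a fixed transformer architecture, such as \cite{konda}.

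The known proofs for deep $\tanh$ networks follow the poles of the activation through the layers. GELU has no poles, and we use differential algebra instead. For exponentials and logarithms alone, our transcendence result (Theorem~\ref{thm:tower}) is the structure theorem of Risch \cite{risch}, which also follows from Ax's theorem \cite{ax}. Related results appear in \cite{rc,ssc}, and identities between exponential terms were classified in \cite{vdd}. We use the method of differential forms of Ax and Rosenlicht \cite{ax,rosenlicht}. To include the error function, we work with forms that satisfy a Maurer--Cartan equation, an idea developed in general in \cite{bcfn}. The passage from linear independence to identifiability follows the pattern of \cite{sussmann,vb21,kmmm}.

\section{Towers of exponentials and error functions}\label{sec:towers}

Fix a nonempty connected open set $X\subseteq\RR^n$. Let $\Acal$ be the integral domain of complex-valued real-analytic functions on $X$, and let $\Mcal$ be its field of fractions. The partial derivatives $\partial_1,\dots,\partial_n$ act on $\Mcal$, with common kernel $\CC$. For a subfield $F\subseteq\Mcal$, we write $\overline F$ for the field of elements of $\Mcal$ that are algebraic over $F$. If $F$ is stable under the $\partial_a$, then so is $\overline F$. We normalize the error function as
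$$
E(z):=\int_0^z e^{-t^2}\,dt=\tfrac{\sqrt\pi}{2}\erf z .
$$

\subsection{Free towers}

\begin{defn}\label{def:tower}
A \emph{tower} is a sequence $\theta_1,\dots,\theta_m\in\Acal$, with associated fields $F_0:=\overline{\CC(x)}$ and $F_j:=\overline{F_{j-1}(\theta_j)}$, in which each step $j$ is assigned one of three types:
\begin{itemize}
\item \emph{exponential}: $\theta_j=e^{u_j}$, where $u_j\in F_{j-1}\cap\Acal$;
\item \emph{logarithmic}: $\theta_j=u_j$, where $e^{u_j}\in F_{j-1}$;
\item \emph{Gaussian}: $\theta_j=E(p_j)$, where $p_j\in F_{j-1}\cap\Acal$ and $p_j^2\in U_{j-1}$.
\end{itemize}
Here $U_j$ is the $\QQ$-vector space spanned by $\CC$ and by the $u_i$ of the non-Gaussian steps $i\leq j$. The tower is \emph{free} if $u_j\notin U_{j-1}$ at every non-Gaussian step, and the $p_j$ are nonconstant and pairwise distinct up to sign.
\end{defn}

If $u\in U_j$, then $u$ and $e^u$ lie in $F_j$. It follows that every $F_j$ is stable under the $\partial_a$.

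\begin{rmk}\label{rmk:adjoin}
We can \emph{adjoin} functions to a free tower and keep it free. If $u\in\Acal$ and one of $u,e^u$ lies in $F_m$, we append the other as a new step, unless $u\in U_m$. If $p\in F_m\cap\Acal$, we first apply this rule to $u=p^2$. We then append $E(p)$, unless $p$ is constant or equals $\pm p_j$ for a Gaussian step $j$. In each case the function in question lies in the top field of the resulting free tower.
\end{rmk}

\subsection{Algebraic independence}

For a field $F\supseteq\CC$, let $\Omega_F$ be the $F$-vector space of K\"ahler differentials over $\CC$. Elements of $F$ are algebraically independent over $\CC$ exactly when their differentials are linearly independent over $F$. We need one further standard fact.

\begin{lemm}[{\cite[Proposition 4]{rosenlicht}}]\label{lem:residue}
Let $\beta_1,\dots,\beta_k\in\CC$ be linearly independent over $\QQ$, let $t_1,\dots,t_k\in F^*$, and let $v\in F$. If $\sum_r\beta_r\,dt_r/t_r=dv$ in $\Omega_F$, then every $t_r$ lies in $\CC$.
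\end{lemm}

\begin{thm}\label{thm:tower}
In a free tower, $x_1,\dots,x_n,\theta_1,\dots,\theta_m$ are algebraically independent over $\CC$.
\end{thm}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Suppose that the statement holds for $m-1$ but fails for $m$. Then $F:=F_{m-1}=F_m$, and the $dx_a$ and the $d\theta_j$ with $j<m$ form a basis of $\Omega_F$.

For $u\in U_m$, set $\omega(u):=d(e^u)/e^u-du\in\Omega_F$. This form is closed, depends $\QQ$-linearly on $u$, and is zero for constant $u$. For a non-Gaussian step $j$, set $\alpha_j:=\omega(u_j)$. For a Gaussian step $j$, set
$$
g_j:=e^{-p_j^2},\qquad \omega_j:=\omega(-p_j^2),\qquad \alpha_j:=d\theta_j-g_j\,dp_j-\theta_j\,\omega_j .
$$
Since $dg_j=g_j\omega_j-2g_jp_j\,dp_j$, at a Gaussian step we have
\begin{equation}\label{eq:mc}
d\alpha_j=-g_j\,\omega_j\wedge dp_j+\omega_j\wedge d\theta_j=\omega_j\wedge\alpha_j .
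\end{equation}
By the chain rule, all the forms $\omega(u)$ and $\alpha_j$ vanish on every derivation $\partial_a$. Hence the contraction of $d\alpha_j$ with $\partial_a$ is zero for all $j$ and $a$.

For $j<m$, the form $\alpha_j$ is a nonzero multiple of $d\theta_j$ plus a combination of the $dx_a$ and the $d\theta_i$ with $i<j$. Thus $dx_1,\dots,dx_n,\alpha_1,\dots,\alpha_{m-1}$ is a basis of $\Omega_F$. Expand $\alpha_m$ in this basis. Evaluation at $\partial_a$ shows that $dx_a$ does not occur, so
\begin{equation}\label{eq:rel}
\sum_{j=1}^m c_j\alpha_j=0,\qquad c_j\in F,\quad c_m=1 .
\end{equation}
Applying $d$ and contracting with $\partial_a$ gives $\sum_{j<m}(\partial_ac_j)\alpha_j=0$. Therefore every $c_j$ lies in $\CC$. Let $J$ be the set of Gaussian steps with $c_j\neq0$. By \eqref{eq:mc}, the exterior derivative of \eqref{eq:rel} is
\begin{equation}\label{eq:drel}
\sum_{j\in J}c_j\,\omega_j\wedge\alpha_j=0 .
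\end{equation}
Let $V$ be the span of the basis vectors $\alpha_i$ for non-Gaussian $i<m$. For every nonconstant $u\in U_{m-1}$, the form $\omega(u)$ is a nonzero rational combination of these vectors. In particular, $0\neq\omega_j\in V$ for all $j\in J$.

\emph{Case 1: step $m$ is not Gaussian.} The $\alpha_j$ with $j\in J$ are linearly independent modulo $V$, so \eqref{eq:drel} forces $J=\emptyset$. Write $c_j=\sum_r n_{jr}\beta_r$, with $n_{jr}\in\ZZ$ and with $\beta_r\in\CC$ linearly independent over $\QQ$. Put $v_r:=\sum_jn_{jr}u_j$, summing over the non-Gaussian steps. Then \eqref{eq:rel} reads $\sum_r\beta_r\,\omega(v_r)=0$. By Lemma~\ref{lem:residue}, every $e^{v_r}$ is constant, and hence so is every $v_r$. Some $n_{mr}$ is nonzero, so $u_m\in U_{m-1}$. This contradicts freeness.

\emph{Case 2: step $m$ is Gaussian.} Let $\beta\in V$ be the sum of the non-Gaussian terms of \eqref{eq:rel}. Eliminating $\alpha_m$ from \eqref{eq:drel} gives
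$$
\sum_{j\in J\setminus\{m\}}c_j\,(\omega_j-\omega_m)\wedge\alpha_j=\omega_m\wedge\beta .
$$
The $\alpha_j$ on the left are linearly independent modulo $V$. Hence $\omega_j=\omega_m$ for all $j\in J$, and $\omega_m\wedge\beta=0$. Write $p:=p_m$ and $g:=g_m$. The first conclusion means that $p_j^2=p^2+\kappa_j$ with $\kappa_j\in\CC$. For $j\neq m$ we have $\kappa_j\neq0$, because $p_j\neq\pm p$. The second conclusion gives $\beta=b\,\omega_m$, and $b\in\CC$ because both forms have constant coordinates in our basis. Set
$$
Y:=\sum_{j\in J}c_j\theta_j-b,\qquad P:=\sum_{j\in J}c_je^{-\kappa_j}p_j,\qquad v:=Y/g .
$$
Then \eqref{eq:rel} reads $dY=g\,dP+Y\omega_m$. Since $dg/g=\omega_m-2p\,dp$, we obtain
$$
dv=dP+2pv\,dp .
$$
Now $P$ is algebraic over $\CC(p)$, so $dv$ is a multiple of $dp$, and $v$ is algebraic over $\CC(p)$ as well. Consider the finite extension of $\CC(p)$ generated by $v$ and the $p_j$ with $j\in J$. In this field $v'-2pv=P'$, where the prime denotes $d/dp$. The normalized trace to $\CC(p)$ commutes with $d/dp$. It sends $p_j$ to zero for $j\neq m$, since $p^2+\kappa_j$ is not a square in $\CC(p)$. It therefore sends $P$ to $p$, and $v$ to a rational function $R\in\CC(p)$ with
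$$
R'-2pR=1 .
$$
This is impossible. A finite pole of $R$ would be a pole of the left-hand side, and a nonzero polynomial $R$ would give a left-hand side of degree $\deg R+1$.
\end{proof}

\subsection{Functions of closed form}

\begin{defn}\label{def:height}
Define fields $K_l\subseteq\Mcal$ and rings $\Lambda_l:=K_l\cap\Acal$ by $K_{-1}:=\CC$, $K_0:=\overline{\CC(x)}$, and
$$
K_{l+1}:=\overline{K_l\bigl(e^u,\,E(u):u\in\Lambda_l\bigr)}\qquad(l\geq0).
$$
A function has \emph{closed form} if it lies in some $\Lambda_l$. The least such $l$ is its \emph{height}.
\end{defn}

\begin{cor}\label{cor:height}
Let $l\geq0$. Let $u_1,\dots,u_r\in\Lambda_l$ be linearly independent over $\QQ$ modulo $\Lambda_{l-1}$. Let $p_1,\dots,p_k$ have height $l$ and be pairwise distinct up to sign. Then $e^{u_1},\dots,e^{u_r},E(p_1),\dots,E(p_k)$ are algebraically independent over $K_l$.
\end{cor}

\begin{proof}
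By induction on $l$ and Remark~\ref{rmk:adjoin}, every finite subset of $K_l$ lies in the top field of a free tower whose steps have the form $e^u$ or $E(u)$ with $u\in\Lambda_{l-1}$. Given a polynomial relation over $K_l$, choose such a tower whose top field $F$ contains the coefficients, the $u_i$ and the $p_j$. Adjoin $e^{u_1},\dots,e^{u_r}$, and then $E(p_1),\dots,E(p_k)$. By the hypotheses, each of these functions is appended as a new step. Theorem~\ref{thm:tower} shows that they are algebraically independent over $F$, so the relation is trivial.
\end{proof}

\begin{rmk}\label{rmk:monomial}
We will use the corollary as follows. Finitely many functions $v_i\in\Lambda_l$ generate a free abelian subgroup of $\Lambda_l/\Lambda_{l-1}$. Lift a basis of it to $u_1,\dots,u_r\in\Lambda_l$, and put $t:=(e^{u_1},\dots,e^{u_r})$. The entries of $t$ are algebraically independent over $K_l$, and
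$$
e^{v_i}=\gamma_i\,t^{m_i},\qquad \gamma_i\in K_l^*,
$$
where $m_i\in\ZZ^r$ is the coordinate vector of the class of $v_i$. In particular, $m_i\neq0$ when $v_i$ has height $l$.
\end{rmk}

\section{Linear independence of compositions}\label{sec:indep}

In this section we prove Theorem~\ref{thm:indep}. Height takes over the role that degree plays for polynomials.

\subsection{Reduction to equal height}

\begin{defn}\label{def:sep}
A real-analytic function $\sigma\colon\RR\to\RR$ is \emph{separating} if the following holds for every domain $X$ and every $l\geq0$. Whenever $p_1,\dots,p_k$ are pairwise inequivalent real functions of height $l$, the functions $1,\sigma(p_1),\dots,\sigma(p_k)$ lie in $K_{l+1}$ and are linearly independent over $K_l$.
\end{defn}

\begin{lemm}\label{lem:reduce}
The conclusion of Theorem~\ref{thm:indep} holds for every separating $\sigma$.
\end{lemm}

\begin{proof}
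A nontrivial relation must involve some $\sigma(p_i)$. Let $l\geq0$ be the largest height of a $p_i$ that is involved. The affine terms lie in $K_l$, and so does $\sigma(p_j)$ whenever $p_j$ has height less than $l$. Thus a nontrivial combination of the $\sigma(p_i)$ with $p_i$ of height $l$ lies in $K_l$, contrary to Definition~\ref{def:sep}.
\end{proof}

The next lemma reduces the seven standard activations to three basic functions.

\begin{lemm}\label{lem:gate}
Let $T$ be separating. Let $A\neq0$, $B$ and $Q$ be real polynomials with $Q$ injective on $\RR$, and put $\sigma:=A\cdot(T\circ Q)+B$. If $T$ is not symmetric, then $\sigma$ is separating and not symmetric. If $\sigma$ is symmetric and $Q$ is odd, then $\sigma$ is separating.
\end{lemm}

\begin{proof}
Let $p$ be real of height $l\geq0$. Then $Q(p)$ has height $l$, since $p$ is algebraic over $\CC(Q(p))$. Also $A(p)\in K_l^*$ and $B(p)\in K_l$, so $1,\sigma(p)$ and $1,T(Q(p))$ have the same span over $K_l$. Distinct functions $p_i$ give distinct functions $Q(p_i)$, and if $Q$ is odd the same holds up to sign. This proves that $\sigma$ is separating in both cases. In the first case it also shows that $1,\sigma(x_1),\sigma(-x_1)$ are linearly independent over $K_0$, which excludes \eqref{eq:sym}.
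\end{proof}

\subsection{The error function}

The statements about derivatives in Propositions~\ref{prop:gauss} and~\ref{prop:exp} are needed only for Theorem~\ref{thm:rank}.

\begin{prop}\label{prop:gauss}
Let $p_1,\dots,p_k$ have height $l\geq0$ and be pairwise distinct up to sign. Then $E(p_1),\dots,E(p_k)$ are algebraically independent over $K_l(E'(p_1),\dots,E'(p_k))$. In particular, $E$ is separating. If moreover $p_i^2-p_j^2$ has height $l$ for all $i\neq j$, then the $2k+1$ functions $1,E(p_i),E'(p_i)$ are linearly independent over $K_l$.
\end{prop}

\begin{proof}
Apply Remark~\ref{rmk:monomial} to the functions $-p_i^2$, which have height $l$. It gives $E'(p_i)=\gamma_it^{m_i}$ with $m_i\neq0$. By Corollary~\ref{cor:height}, the entries of $t$ and the $E(p_i)$ are algebraically independent over $K_l$. This proves the first claim. Under the additional hypothesis the $m_i$ are distinct, so the $2k+1$ functions are nonzero multiples of distinct Laurent monomials.
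\end{proof}

\subsection{Rational functions of the exponential}\label{sec:ratexp}

Let $R\in\RR(w)$ be nonconstant, with only simple poles, none of them in $[0,\infty]$. Put $T(z):=R(e^z)$. The poles of $T$ are simple and nonreal, and they come in conjugate pairs. Throughout this subsection we assume that exactly one pole $z_0$ of $T$ has the least positive imaginary part, and that one of the following holds:
\begin{itemize}
\item[(a)] $T=\tanh$, so that $z_0=i\pi/2$;
\item[(b)] the residue $\rho$ of $T$ at $z_0$ is neither real nor purely imaginary.
\end{itemize}
Here \emph{different} means distinct up to sign in case (a), and distinct in case (b). We first treat affine inputs, by the classical argument of the pole nearest to the real axis (cf.\ \cite{asm}).

\begin{lemm}\label{lem:shallow}
Let $\ell_i(z)=a_iz+b_i$, $1\leq i\leq k$, be pairwise different nonconstant real affine functions. Then every nontrivial complex linear combination of the $T(\ell_i)$ and $T'(\ell_i)$ has a pole in $\CC$.
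\end{lemm}

\begin{proof}
Suppose first that a nontrivial combination $\sum_ic_iT(\ell_i)$ has no pole. The same then holds with conjugate coefficients. So we may assume that the $c_i$ are real and, after discarding terms, all nonzero. Order the terms so that $|a_1|$ is maximal, and put $\zeta:=\ell_1^{-1}(z_0)$. Some $T(\ell_i)$ with $i\neq1$ must also have a pole at $\zeta$. Since $|\operatorname{Im}\ell_i(\zeta)|\leq\operatorname{Im}z_0$, we have $\ell_i(\zeta)\in\{z_0,\bar z_0\}$. A real affine function is determined by its value at a nonreal point. Hence $\ell_i=2\operatorname{Re}z_0-\ell_1$, and $i$ is unique. In case (a) this says $\ell_i=-\ell_1$, which is excluded. In case (b) the residue of the sum at $\zeta$ is $(c_1\rho-c_i\bar\rho)/a_1$. This is nonzero because $\rho$ and $\bar\rho$ are linearly independent over $\RR$, a contradiction.

A general combination has the form $G+H'$, where $G$ and $H$ are combinations of the $T(\ell_i)$. If $H$ is a nontrivial combination, then $H'$ has a double pole, which $G$ cannot cancel. Otherwise $G$ is nontrivial and has a pole.
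\end{proof}

\begin{prop}\label{prop:exp}
Let $p_1,\dots,p_k$ be pairwise different real functions of height $l\geq0$. Then the $2k+1$ functions $1,T(p_i),T'(p_i)$ are linearly independent over $K_l$. In particular, $T$ is separating, and in case (b) it is not symmetric.
\end{prop}

\begin{proof}
Suppose that
\begin{equation}\label{eq:exprel}
\sum_i\bigl(\lambda_iT(p_i)+\lambda_i'T'(p_i)\bigr)\in K_l,\qquad \lambda_i,\lambda_i'\in K_l,
\end{equation}
where the sum is nonempty and $(\lambda_i,\lambda_i')\neq(0,0)$ for each $i$. Put $i$ and $j$ in the same class if $p_i$ and $p_j$ are linearly dependent over $\QQ$ modulo constants. For each class $I$, choose a real function $v_I$ of height $l$ such that
$$
p_i=n_iv_I+b_i,\qquad n_i\in\ZZ\setminus\{0\},\quad b_i\in\RR\qquad(i\in I).
$$
With $R_1(w):=wR'(w)$, the class $I$ contributes $r_I(e^{v_I})$ to \eqref{eq:exprel}, where
$$
r_I(w):=\sum_{i\in I}\bigl(\lambda_iR(e^{b_i}w^{n_i})+\lambda_i'R_1(e^{b_i}w^{n_i})\bigr)\in K_l(w).
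$$
By Lemma~\ref{lem:shallow}, the elements $1$, $R(e^{b_i}w^{n_i})$, $R_1(e^{b_i}w^{n_i})$ of $\CC(w)$, for $i\in I$, are linearly independent over $\CC$. As $w$ is an indeterminate, they remain so over $K_l$. Hence $r_I$ is nonconstant. It is finite at $0$ and $\infty$, and its poles are complex numbers. In lowest terms, therefore, $r_I=g_I/h_I$, where $h_I$ is a nonempty product of factors $w-\zeta$ with $\zeta\in\CC^*$.

By Remark~\ref{rmk:monomial}, we have $e^{v_I}=\gamma_It^{m_I}$ with $m_I\neq0$. We work in the unique factorization domain $K_l[t_1^{\pm1},\dots,t_r^{\pm1}]$. We claim that $e^{v_I}-\zeta$ and $e^{v_J}-\xi$ are coprime whenever $I\neq J$ and $\zeta,\xi\in\CC^*$.

Suppose that they have a common prime factor $\pi$. The residue field of $\pi$ has transcendence degree $r-1$ over $K_l$, and in it $t^{m_I}$ and $t^{m_J}$ become elements of $K_l^*$. If $m_I$ and $m_J$ were linearly independent, that degree would be at most $r-2$. So $am_I=bm_J$ for some nonzero integers $a,b$. Then $e^{av_I-bv_J}=\gamma_I^a/\gamma_J^b$ is an element of $K_l$ congruent to $\zeta^a/\xi^b$ modulo $\pi$. Since $K_l$ embeds in the residue field, it equals this constant. Thus $av_I-bv_J$ is constant, so $I=J$. This proves the claim.

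Now fix a class $I$. The element $h_I(e^{v_I})$ is a product of binomials, so it has a prime factor $\pi$. This prime does not divide $g_I(e^{v_I})$, by B\'ezout's identity in $K_l[w]$. By the claim, it does not divide $h_J(e^{v_J})$ for any $J\neq I$. Hence $\sum_Jr_J(e^{v_J})$ has a pole along $\pi$, contradicting \eqref{eq:exprel}.

Finally, $T(p_i)=R(e^{p_i})$ lies in $K_{l+1}$, so $T$ is separating. In case (b), the inputs $x_1$ and $-x_1$ show that $T$ is not symmetric.
\end{proof}

\subsection{Examples for $\sigma$}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
By Lemma~\ref{lem:reduce}, it suffices to show that the standard activations are separating. We apply Lemma~\ref{lem:gate} three times.

With $T=E$, it covers $\erf$ and $\GELU(z)=\frac z2+\frac{z}{\sqrt\pi}E(z/\sqrt2)$.

With $T=\tanh$, it covers $\tanh$, the sigmoid $\frac12+\frac12\tanh\frac z2$, the function $\SiLU(z)=\frac z2+\frac z2\tanh\frac z2$, and the approximation of GELU, whose inner cubic is odd and increasing.

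Lastly, $\Mish(z)=zR(e^z)$ with $R(w)=1-2/(w^2+2w+2)$. The poles of $R$ are $-1\pm i$. Thus $z_0=\frac12\log2+\frac{3\pi i}4$ and $\rho=(1-i)/2$, which is case (b) of Section~\ref{sec:ratexp}.
\end{proof}

\begin{exmp}\label{ex:dense}
By Lemma~\ref{lem:gate}, the activation $P+\eta\Mish$ is separating and not symmetric for every real polynomial $P$ and every $\eta\neq0$. Hence every continuous activation is a locally uniform limit of separating ones.
\end{exmp}

\begin{exmp}\label{ex:fail}
Other activations have identities that involve more than one layer. Softplus $\sigma(z)=\log(1+e^z)$ satisfies
$$
\sigma(\sigma(x))=\sigma(x-\log2)+\log2,
$$
and both sides are reduced networks.

A second example is $\sigma(z)=\tanh z+e^{-z^2}$, which has closed form and is not symmetric. The function $u=\frac32+\frac12\tanh\frac x2$ satisfies $1/u=\frac34-\frac14\tanh\frac{x+\log2}2$. Since $2\tanh z=\sigma(z)-\sigma(-z)$, four neurons suffice to compute $p=u+1/u$ and $q=u-1/u$. From $p^2-q^2=4$ we get
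$$
e^4\bigl(\sigma(p)+\sigma(-p)\bigr)-\sigma(q)-\sigma(-q)=0 .
$$
The left-hand side is a reduced network with eight neurons.
\end{exmp}

\section{Identifiability of deep networks}\label{sec:ident}

Unless we say otherwise, $\sigma$ is now any separating activation.

\subsection{Arbitrary feedforward networks}\label{sec:networks}

\begin{defn}
A \emph{network} with $N$ neurons is a list of real coefficients defining the \emph{pre-activations}
$$
p_j=b_j+\sum_{a=1}^nw_{ja}x_a+\sum_{i<j}c_{ji}\,\sigma(p_i)\qquad(1\leq j\leq N)
$$
and finitely many \emph{outputs}, each an affine combination of the $x_a$ and the $\sigma(p_j)$. The \emph{incoming vector} of neuron $j$ is $(b_j,w_j,c_j)\in\RR^{1+n+N}$, where $c_{ji}=0$ for $i\geq j$. Neuron $j$ is
\begin{itemize}
\item \emph{inactive} if $(w_j,c_j)=0$, or if $\sigma(p_j)$ has coefficient zero in every pre-activation and output;
\item \emph{redundant} if its incoming vector is equivalent to that of another neuron.
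\end{itemize}
The network is \emph{reduced} if no neuron is inactive or redundant.
\end{defn}

MLPs are networks in this sense, and so are their residual, convolutional and unrolled recurrent variants. The following \emph{moves} do not change the outputs:
\begin{itemize}
\item \emph{renumber} the neurons, so that each still comes after those that feed into it;
\item \emph{delete} an inactive neuron, absorbing its contribution into the biases if it is constant;
\item \emph{merge} two neurons with equal incoming vectors into the earlier one, adding their outgoing weights;
\item if $\sigma$ is symmetric, \emph{flip} neuron $j$: negate its incoming vector, and replace each occurrence of $\sigma(p_j)$ by $s\,\sigma(-p_j)-\mu p_j+\nu$, with the term $\mu p_j$ written out.
\end{itemize}
The pre-activations that survive a move are unchanged as functions, except for the sign of a flipped one. When $\mu\neq0$, a flip may create skip connections.

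\begin{lemm}\label{lem:reduced}
The pre-activations of a reduced network are nonconstant and pairwise inequivalent. A flip of a reduced network is reduced.
\end{lemm}

\begin{proof}
All pre-activations have closed form. Assume that $p_1,\dots,p_{j-1}$ are nonconstant and pairwise inequivalent. By Lemma~\ref{lem:reduce}, the functions $1$, $x_a$ and $\sigma(p_i)$ with $i<j$ are linearly independent. The incoming vectors of neurons $1,\dots,j$ are the coordinates of $p_1,\dots,p_j$ with respect to these functions. So $p_j$ is nonconstant and not equivalent to an earlier $p_i$. The first claim follows by induction.

After flipping neuron $j$, the pre-activations are still nonconstant and pairwise inequivalent. It remains to check that every neuron keeps a nonzero outgoing weight. Those of neuron $j$ are multiplied by $s$. Those of another neuron change only if it feeds into neuron $j$, and then it still does so after the flip.
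\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, for every separating $\sigma$]
If a network is not reduced, we can lower its number of neurons by a deletion, a merger, or a flip followed by a merger. This process ends in a reduced network.

Now take two reduced networks with the same outputs. By Lemma~\ref{lem:reduced}, we may flip neurons of the second one so that any two equivalent pre-activations of the two networks are equal. Let $\mathcal P$ be the set of functions that occur as a pre-activation in either network. Its elements are nonconstant and pairwise inequivalent. By Lemma~\ref{lem:reduce}, every pre-activation and every output has a unique expansion in the functions $1$, $x_a$ and $\sigma(p)$ with $p\in\mathcal P$.

Suppose that one network has a pre-activation that the other lacks, and let $p$ be the last such pre-activation in that network. Since its neuron is not inactive, $\sigma(p)$ occurs with nonzero coefficient in an output or in a later pre-activation. That function is also an output or a pre-activation of the other network, where it is expanded without $\sigma(p)$. This contradicts uniqueness.

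So the two networks have the same pre-activations. Match their neurons accordingly. By uniqueness of expansions, all weights and biases agree.
\end{proof}

Thus each network function $f$ has a reduced network that is unique up to flips and renumbering. Every network computing $f$ contains all of its pre-activations up to equivalence. In particular, a network is reduced exactly when it has the least possible number of neurons for its function. By analyticity, it is enough to compare functions on a nonempty open set.

\begin{cor}\label{cor:equivariant}
Let a group $G$ act by affine maps on the input and output spaces, and let $f$ be a $G$-equivariant network function. Then $G$ permutes the pre-activations of the reduced network of $f$, up to equivalence. If $G$ is a connected Lie group, then each of these pre-activations is $G$-invariant.
\end{cor}

\begin{proof}
For $g\in G$, composing the reduced network with $g$ on the input side and with $g^{-1}$ on the output side gives a reduced network for $f$. Its pre-activations are the $p_j\circ g$. By Theorem~\ref{thm:main}, they are the $p_j$ up to order and equivalence. So $G$ acts on the finite set $\{\pm p_j\}$. A connected Lie group is generated by one-parameter subgroups, which are divisible, so it acts trivially on every finite set.
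\end{proof}

For example, if $n\geq2$, every network function that is equivariant under the rotations of $\RR^n$ is affine. Otherwise $p_1$ would be a nonconstant, rotation-invariant affine function.

\subsection{Multilayer perceptrons}

An MLP with widths $(d_0,\dots,d_L)$ has weights $\mathbf W=(W_l,b_l)_{l=1}^L$. Its vectors of pre-activations are $\mathbf p_1=W_1x+b_1$ and $\mathbf p_{l+1}=W_{l+1}\sigma(\mathbf p_l)+b_{l+1}$, and its output is $f_{\mathbf W}=\mathbf p_L$. It is reduced if and only if, for every $1\leq l<L$, no row of $W_l$ is zero, no column of $W_{l+1}$ is zero, and the rows of $(W_l\,|\,b_l)$ are pairwise inequivalent. Following \cite{kmmm}, we call $\mathbf W$ \emph{identifiable} if all weights with the same widths and the same function arise from it by permuting neurons within layers.

In a reduced MLP, the entries of $\mathbf p_l$ have height exactly $l-1$ for $1\leq l<L$. This follows by induction from Lemma~\ref{lem:reduced} and Definition~\ref{def:sep}. For a set $S$ of neurons in one layer, let $D_S$ be the diagonal matrix with ones at $S$ and zeros elsewhere.

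\begin{cor}\label{cor:mlp}
Let $\mathbf W$ be reduced, and let $\mathbf V$ be arbitrary weights with the same widths. Then $f_{\mathbf V}=f_{\mathbf W}$ if and only if $\mathbf V$ arises from $\mathbf W$ by permuting neurons within layers and, when $\sigma$ is symmetric, by flipping a set $S_l$ of neurons in each hidden layer $l$, subject to
\begin{equation}\label{eq:flip}
\mu\,W_{l+1}D_{S_l}W_l=0\qquad(1\leq l<L).
\end{equation}
\end{cor}

\begin{proof}
If $f_{\mathbf V}=f_{\mathbf W}$, then $\mathbf V$ has the least possible number of neurons, so it is reduced. By Theorem~\ref{thm:main}, it arises from $\mathbf W$ by flips and a renumbering. The renumbering preserves heights, and hence layers.

It remains to show that flipping the sets $S_l$ produces an MLP exactly when \eqref{eq:flip} holds. The new pre-activations are $\mathbf q_l=(I-2D_{S_l})\mathbf p_l$. By uniqueness of expansions, the flipped network is an MLP if and only if each $\mathbf p_{l+1}$ is an affine function of $\sigma(\mathbf q_l)$. By \eqref{eq:sym},
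$$
\mathbf p_{l+1}=\bigl(\text{an affine function of }\sigma(\mathbf q_l)\bigr)-\mu\,W_{l+1}D_{S_l}\mathbf p_l .
$$
The last term has entries in $K_{l-1}$, while $1$ and the entries of $\sigma(\mathbf q_l)$ are linearly independent over $K_{l-1}$. So the condition is that the last term be constant. Now $\mathbf p_l=W_l\mathbf h+b_l$, where $\mathbf h$ is $x$ or $\sigma(\mathbf p_{l-1})$, and $1$ and the entries of $\mathbf h$ are linearly independent. Hence that term is constant exactly when \eqref{eq:flip} holds.
\end{proof}

\begin{rmk}\label{rmk:cases}
If $\mathbf W$ has an inactive neuron or two neurons with equal incoming vectors, then its fiber contains a line through $\mathbf W$. The same is true for opposite incoming vectors when $\sigma$ is symmetric with $\mu=0$. Together with Corollary~\ref{cor:mlp}, this gives the following.
\begin{itemize}
\item \textit{Mish and the activations of Example~\ref{ex:dense}:} $\mathbf W$ is identifiable if and only if it is reduced.
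\item \textit{Hyperbolic tangent, sigmoid and $\erf$:} the fiber of $\mathbf W$ consists of its permutations and flips if and only if $\mathbf W$ is reduced.
\item \textit{GELU, its approximation, and SiLU:} a reduced $\mathbf W$ is identifiable if and only if $W_{l+1}D_SW_l\neq0$ for every hidden layer $l$ and every nonempty set $S$ of its neurons. The condition is needed, as
$$
\sigma(x)+\sigma(2x)+\sigma(-3x)=\sigma(-x)+\sigma(-2x)+\sigma(3x).
$$
\end{itemize}
In the first two cases the moves create no skip connections. Every nonconstant MLP function is then computed by a reduced MLP, which is unique up to permutations and flips. This is the property predicted by \cite[Conjecture 5.1]{equivariant}. In the third case, the canonical representative may need skip connections. For instance, the MLPs $c^{-1}(\sigma(cx)-\sigma(-cx))$ with $c\neq0$ all reduce to the network without neurons that outputs $x$.
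\end{rmk}

\begin{thm}\label{thm:rank}
Let $\sigma$ be standard. The map $\mathbf W\mapsto f_{\mathbf W}$ has injective differential at every reduced MLP. For Mish, $\tanh$, the sigmoid and $\erf$, the differential is injective at no other point.
\end{thm}

\begin{proof}
The second statement follows from the lines found in Remark~\ref{rmk:cases}. For the first, let $\mathbf W$ be reduced and $1\leq l<L$. We claim that $1$ and the entries of $\sigma(\mathbf p_l)$ and $\sigma'(\mathbf p_l)$ are linearly independent over $K_{l-1}$.

Write $\sigma=A\cdot(T\circ Q)+B$ as in the proof of Theorem~\ref{thm:indep}. For an entry $p$ of $\mathbf p_l$, the triples $1,\sigma(p),\sigma'(p)$ and $1,T(Q(p)),T'(Q(p))$ span the same $K_{l-1}$-subspace of $K_l$. So the claim follows from Proposition~\ref{prop:exp} unless $T=E$. In that case $Q$ is linear. By Proposition~\ref{prop:gauss}, it then suffices to show that $p^2-q^2\notin K_{l-2}$ for any two different entries $p,q$ of $\mathbf p_l$. These are affine functions of the entries of $\sigma(\mathbf p_{l-1})$, or of $x$ if $l=1$. Those entries are algebraically independent over $K_{l-2}$, by Proposition~\ref{prop:gauss} when $l\geq2$. The factors $p-q$ and $p+q$ are nonzero and not both constant. Their product is therefore a nonconstant polynomial in those entries, and the claim follows.

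Now denote derivatives along a tangent vector at $\mathbf W$ by a dot. Then $\dot{\mathbf p}_1=\dot W_1x+\dot b_1$ and
$$
\dot{\mathbf p}_{l+1}=\dot W_{l+1}\,\sigma(\mathbf p_l)+W_{l+1}\operatorname{diag}(\dot{\mathbf p}_l)\,\sigma'(\mathbf p_l)+\dot b_{l+1}.
$$
By induction, $\dot{\mathbf p}_l$ has entries in $K_{l-1}$. If $\dot{\mathbf p}_{l+1}=0$, the claim gives $\dot W_{l+1}=0$, $\dot b_{l+1}=0$ and $W_{l+1}\operatorname{diag}(\dot{\mathbf p}_l)=0$. As $W_{l+1}$ has no zero column, $\dot{\mathbf p}_l=0$. Descending from $\dot{\mathbf p}_L=0$, we conclude that the tangent vector is zero.
\end{proof}

Consequently, the Fisher information matrix of a reduced MLP in Gaussian regression is positive definite, for any input distribution whose support is compact and has nonempty interior.

\subsection{GELU neurons in other architectures}

Since GELU neurons are algebraically independent of exponentials and logarithms, we can allow many more operations between them. In this subsection $\sigma=\GELU$.

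\begin{defn}
A \emph{circuit} on $X$ is a finite sequence of \emph{gates}, some of which are marked as outputs. Each gate computes a coordinate, a real constant, the sum or product of two earlier gates, or one of $1/v$, $e^v$, $\log v$, $\sigma(v)$ for an earlier gate $v$. We require $v$ to have no zero on $X$ for $1/v$, and to be positive for $\log v$. A gate $\sigma(v)$ is a \emph{neuron} with pre-activation $v$.
\end{defn}

Circuits include softmax attention, layer normalization, multiplicative gating and residual connections. So they include GELU transformers, viewed as functions of their input embeddings.

Let $q_1,\dots,q_k$ be nonconstant functions on $X$ that are pairwise distinct up to sign, and let $\eps\in\RR^k$. We perturb a circuit $C$ by adding $\eps_i$ to the value of each neuron whose unperturbed pre-activation is $\pm q_i$. The resulting output $f_C(x;\eps)$ is analytic near $X\times\{0\}$.

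\begin{thm}\label{thm:circuit}
If two circuits $C$ and $C'$ compute the same function, then $f_C(x;\eps)=f_{C'}(x;\eps)$ near $X\times\{0\}$, for every choice of $q_1,\dots,q_k$.
\end{thm}

\begin{proof}
A function $q_i$ that occurs in neither circuit has no effect, and we are free to set some $\eps_i$ to zero. So we may assume that the $q_i$ are, up to sign, exactly the nonconstant pre-activations of the two circuits.

Go through the gates of $C$ and then those of $C'$. As in Remark~\ref{rmk:adjoin}, adjoin each exponential, each logarithm, and $E(q/\sqrt2)$ for each pre-activation $q$. We obtain a free tower whose top field $F_m$ contains the values of all gates. The arguments of the exponential gates and the values of the logarithmic gates lie in $U_m$. The Gaussian steps $j$ correspond bijectively to the indices $i$, with $\sqrt2\,p_j=\pm q_i$.

We construct a ring homomorphism $\phi\colon F_m\to\Mcal[[\eps_1,\dots,\eps_k]]$ such that $\phi(v)$ has constant term $v$. For an analytic function $h$ of one variable defined near the values of $v\in F_m\cap\Acal$, write
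$$
h[\phi v]:=\sum_{r\geq0}\frac{h^{(r)}(v)}{r!}\,(\phi(v)-v)^r .
$$
On $F_0$, let $\phi$ be the inclusion. Given $\phi$ on $F_{j-1}$, define $\phi(\theta_j)$ to be
$$
\exp[\phi u_j],\qquad \log[\phi e^{u_j}],\qquad\text{or}\qquad E[\phi p_j]+\sqrt{\pi/2}\;\frac{\eps_i}{\phi(p_j)},
$$
according to whether step $j$ is exponential, logarithmic or Gaussian. By Theorem~\ref{thm:tower}, $\theta_j$ is transcendental over $F_{j-1}$, so this defines $\phi$ on $F_{j-1}[\theta_j]$. Nonzero elements go to series with nonzero constant term, so $\phi$ extends to $F_{j-1}(\theta_j)$. By Hensel's lemma, it extends uniquely to the separable algebraic extension $F_j$ with the prescribed constant terms.

For $u\in U_m$ we have $\log(\phi(e^u)/e^u)=\phi(u)-u$, where $\log$ is the formal logarithm. Indeed, both sides are $\QQ$-linear in $u$, vanish on $\CC$, and agree at each $u_j$. Hence $\phi(h(v))=h[\phi v]$ at every exponential or logarithmic gate $h(v)$. The same holds at a neuron with constant pre-activation. A neuron with pre-activation $q=\pm q_i$ has the value $\sigma(q)=q/2+\sqrt{2/\pi}\,p_j\theta_j$, so
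$$
\phi(\sigma(q))=\sigma[\phi q]+\eps_i .
$$
Finally, $\phi$ respects sums, products and reciprocals. By induction along either circuit, $\phi$ therefore sends the value of each gate to the Taylor series in $\eps$ of its perturbed value. If $f$ is the common output, then $f_C$ and $f_{C'}$ both have Taylor series $\phi(f)$.
\end{proof}

In particular, consider a neuron of $C$ whose pre-activation $q$ is nonconstant and is not shared, up to sign, with another neuron of $C$. If small perturbations of this neuron affect the output, then every circuit computing the same function has a neuron with pre-activation $\pm q$.

\begin{cor}
Every circuit that computes the function of a reduced GELU network contains all pre-activations of that network, up to sign. In particular, it has at least as many neurons.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:reduced} and Theorem~\ref{thm:circuit}, it suffices to show that each neuron $j$ affects some output to first order. The derivative of an output with respect to the value of neuron $j$ is a polynomial in the $\sigma'(p_i)$. Each path from $j$ to that output contributes its own monomial, whose coefficient is the product of the weights along the path. Since no neuron is inactive, this polynomial is nonzero for some output.

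Now $\sigma'(p)=\frac12+\frac1{\sqrt\pi}E(p/\sqrt2)+\frac{p}{\sqrt{2\pi}}E'(p/\sqrt2)$. By Proposition~\ref{prop:gauss}, the $\sigma'(p_i)$ with $p_i$ of height $l$ are algebraically independent over $K_l$, and they lie in $K_{l+1}$. Hence all the $\sigma'(p_i)$ are algebraically independent over $\CC$, and the derivative is nonzero.
\end{proof}

\section{Conclusion}

For GELU, SiLU and Mish, all coincidences between feedforward networks come from a few moves on individual neurons. Each network function has a canonical smallest network, and this network can be read off from any other one that computes the function. For GELU, its neurons are present in every computation of the function by a circuit, whatever the architecture. The reason is that each layer is transcendental over everything computed before it.

Our results concern exact equality of functions, and we give no bound on how close two networks must be when their functions are close. The method does not apply to polynomial activations, so it says nothing about the strong form of the conjecture in \cite{kmmm}. Among the common analytic activations, softplus has further identities across layers. It would be interesting to know whether they all follow from the elementary laws of the operation $\log(e^u+e^v)$.

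\end{document}
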